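# Sharing Terms and the Size of the Hardest Boolean Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hardest Boolean function of $n$ variables needs about $2^n/n$ gates. The gap between the counting lower bound and the best constructions has narrowed since the work of Shannon and Lupanov, but it has not been closed even to relative order $1/n$. We show that the maximum circuit size is $2^n/(n-\log_2 n+\gamma+o(1))$, and we give $\gamma$ in closed form for the three usual bases. For the full binary basis, $\gamma\approx1.683$. Both bounds use Hamana's representation of a graph as a depth-first search tree with pointers into the part already traversed. We extend the referable positions of such a term to account for associativity, count the terms, and store an arbitrary truth table in a term at the rate that the count permits.

## 1. Introduction

A Boolean circuit is a formula whose subformulas may be shared. A basic question about sharing is how much information it lets one gate carry. Equivalently, one asks for the *Shannon function* $L(n)$, the least $s$ such that every Boolean function of $n$ variables has a circuit with at most $s$ gates.

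Lower bounds on $L(n)$ come from counting circuits, and upper bounds from methods of synthesis. The two agree in the leading term, but both waste information. The usual counts distinguish circuits that differ only by bracketing, and the usual constructions use a small part of all possible wirings. We therefore set two goals.

**[I]** To count the functions computed with $s$ gates, losing only a factor $2^{o(s)}$ at the relevant size.

**[II]** To build, for *every* function, a circuit as small as this count allows.

We consider three bases:

- $B_2$, consisting of all two-input gates;
- $U_2$, which omits exclusive-or and its complement;
- $B_0=\{\wedge,\vee,\neg\}$, in which negation gates are counted too.

Throughout, $\log$ has base 2, $N=2^n$ and $\varphi=(1+\sqrt5)/2$.

**Theorem 1.1.** *For each of these bases,*
$$
L(n)=\frac{2^n}{n-\log n+\gamma+o(1)}=\frac{2^n}{n}\Bigl(1+\frac{\log n-\gamma+o(1)}{n}\Bigr),
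$$
*where $\gamma=-\log(eI)$ and $I$ is given below. The same formula gives the circuit size of almost all functions.*

| Basis | $I$ | $\gamma$ |
|---|---|---|
| $B_2$ | $\varphi^{-1}+\frac56\ln5-\frac{23}6\ln\varphi$ | $\approx1.683$ |
| $U_2$ | $(1-\ln2)/2$ | $\approx1.262$ |
| $B_0$ | $1-\ln 2$ | $\approx0.262$ |

### 1.1. Successive bounds on the Shannon function

Write $L(n)=(2^n/n)(1+E(n)/n)$. The order of growth goes back to Shannon [Sha49] and Muller [Mul56]. Lupanov found the leading term [Lup58], and his estimates [Lup63] give
$$
\log n-O(1)\le E(n)\le 3\log n+O(1).
$$
Frandsen and Miltersen [FM05] give a modern account of this gap. The strongest upper bound known to us is Lozhkin's [Loz96, Loz22], which for our bases reads
$$
E(n)\le\log n+\log\log n+O(1).
$$
Lozhkin obtained bounds of *high accuracy* for several other circuit classes. For unrestricted circuits, such a bound would determine $E(n)$ up to $O(1)$, and this was left open. Theorem 1.1 determines $E(n)$ up to $o(1)$.

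### 1.2. Basic idea

Hamana [Ham10] represents a rooted, edge-ordered graph by a unique term. The term is its depth-first search tree, with every other edge written as a pointer to a position in the part already traversed. The shape of that part says which positions may be referred to.

A circuit with $s$ binary gates becomes a term with $s+1$ pointers, each carrying about $\log s$ bits. We use this description for synthesis as well as for counting. The term is written from left to right, and its pointers encode successive parts of the truth table.

Suppose the pointers refer only to auxiliary functions prepared in advance. At our level of accuracy we could afford only $o(s/n)$ such functions, so each pointer would lose about $\log n$ bits. Our pointers refer instead to gates that *already store* earlier parts of the table.

### 1.3. Formulation

One change to Hamana's positions is needed. The bracketing of $y_1\wedge y_2\wedge y_3$ does not affect the function, but it decides which conjunctions can be shared later. We leave the bracketing open and let a pointer refer to any subset of the inputs of an associative gate. The subsets actually used must fit into one bracketing.

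A weight $W$ counts the ways in which a shape can still be referred to. The same weight governs the lower bound and guides the construction, which is why their constants agree.

### 1.4. Organisation

Section 2 defines shapes, positions and weights. Section 3 proves the lower bound. Section 4 shows how to store a table in a sufficiently rich family of formulas. Section 5 builds such families and proves the upper bound. Section 6 relates the arguments to other work.

## 2. Shapes and Positions Modulo Associativity

### 2.1. Flat formulas

Each basis has a set of associative *kinds* $\kappa$ of gate. A gate has $k\ge2$ inputs and costs $k-1$. Each of its input wires carries one of $c_\kappa$ *signs*: it is positive, or, if $c_\kappa=2$, possibly negated. The kinds are:

- for $B_2$, $\wedge$ with $c_\wedge=2$ and $\oplus$ with $c_\oplus=1$;
- for $U_2$, $\wedge$ with $c_\wedge=2$;
- for $B_0$, $\wedge$ and $\vee$ with $c_\wedge=c_\vee=1$.

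In the first two bases, $y\vee y'$ abbreviates $\neg(\neg y\wedge\neg y')$. A wire is *mergeable* if it is positive and joins two gates of the same kind. A *flat formula* is an unordered tree of gates with distinct variables at its leaves and no mergeable wire.

The following fact is classical [Kuz58].

**Lemma 2.1 (Uniqueness).** *A flat formula depends on all its leaves. Two flat formulas that compute the same function, or complementary functions, are equal.*

*Proof.* The first claim follows by induction. Say that a function *splits* by $\circ\in\{\wedge,\vee,\oplus\}$ if it is $g\circ h$, with $g,h$ non-constant on disjoint sets of variables.

A function depending on all its variables splits by at most one operation. Given two splittings, choose two variables separated by both. A $\wedge$-splitting has a restriction to these variables with exactly one satisfying assignment, which neither of the other splittings can have. The case of $\vee$ is dual.

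The finest splitting is unique. For $\oplus$, its parts are the connected components of the hypergraph of monomials over $\mathbb F_2$. For $\wedge$ and $\vee$, they are the factors of the finest Cartesian decomposition of the preimage of 1 and of 0, respectively. In a flat formula the inputs of the root form this finest splitting, since no wire is mergeable.

Thus the function determines the root and its signed inputs, the latter up to complement under $\oplus$. Complementary formulas must both have root $\oplus$, because formulas over $B_0$ are monotone. Induction completes the proof. ∎

### 2.2. How to share under an associative gate

Fix $q\ge2$. A *shape* is a flat formula with leaves $1,\dots,q$ and root $\wedge$. A *site* is a set of at least two inputs of one gate. It computes the operation of that gate on those signed inputs, and we identify it with the set of leaves below it.

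A set $\mathcal R$ of sites is *laminar* if any two members are nested or disjoint. The maximal laminar sets have $q-1$ members and correspond to the binary bracketings of the shape. Hence a shape can be built from $q-1$ binary gates so that every site of a prescribed laminar set is available.

**Example 2.2.** The shape $y_1\wedge y_2\wedge y_3$ has four sites. The whole conjunction and any one of the three pairs can be shared at no extra cost. Two different pairs are not laminar.

For a shape $\theta$, a set $\mathcal R$ of its sites and $\lambda\ge0$, define
$$
W_\theta(\mathcal R,\lambda)=\sum_{j\ge0}\frac{\lambda^j}{j!}\,
\#\{(\sigma_1,\dots,\sigma_j):\mathcal R\cup\{\sigma_1,\dots,\sigma_j\}\text{ is laminar}\}.
$$
For laminar $\mathcal R$, put $\alpha_\theta(\mathcal R,\lambda)=\partial_\lambda\ln W_\theta(\mathcal R,\lambda)$. We also put
$$
Z_q(\lambda)=\frac1{q!}\sum_\theta W_\theta(\emptyset,\lambda),\qquad
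\zeta=\ln Z_q,\qquad \rho_q=Z_q^{-1/q},\qquad I_q=\int_0^\infty\rho_q(\lambda)\,d\lambda .
$$

**Lemma 2.3.** *Let $\mathcal R$ be laminar. The following hold with constants depending only on $q$.*

1. *$W_\theta(\mathcal R,0)=1$ and $\partial_\lambda W_\theta(\mathcal R,\lambda)=\sum_\sigma W_\theta(\mathcal R\cup\{\sigma\},\lambda)$.*
2. *$e^{(q-1)\lambda}\le W_\theta(\mathcal R,\lambda)\le Ce^{(q-1)\lambda}$.*
3. *The first three derivatives of $\ln W_\theta(\mathcal R,\cdot)$ and of $\zeta$ are bounded. Moreover, $\alpha_\theta\ge1$ and $\zeta'\ge1$.*

*Proof.* Part 1 follows from the definition. Every counted sequence lies in a maximal laminar extension of $\mathcal R$, and all sequences from such an extension are counted. This gives part 2.

Adding a site cannot increase $W$, so part 1 gives $0\le\partial_\lambda^jW\le C^jW$. Adding the site that contains all leaves does not change $W$, so $\partial_\lambda W\ge W$. Both inequalities survive summation over $\theta$, and they imply part 3. ∎

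### 2.3. The constant

Define
$$
G(T)=\sum_\kappa\bigl(c_\kappa T-\ln(1+c_\kappa T)\bigr),\qquad
\rho(\lambda)=\max_{T\ge0}\bigl(T-e^\lambda G(T)\bigr),\qquad
I=\int_0^\infty\rho(\lambda)\,d\lambda .
$$
The function $G$ is strictly convex. The maximum is attained at the point $T(\lambda)>0$ where $G'=e^{-\lambda}$, and $T(\lambda)$ decreases with $\lambda$. At this point put $v_\kappa=\ln(1+c_\kappa T)$. Then
$$
g_\kappa:=\sum_{k\ge2}\frac{v_\kappa^k}{k!}=c_\kappa T-v_\kappa,
\qquad T=\rho(\lambda)+e^\lambda\sum_\kappa g_\kappa. \tag{2.1}
$$

We have $\rho(\lambda)=\int_0^\infty\max(0,1-e^\lambda G'(T))\,dT$. Exchanging the integrals gives
$$
I=\int_0^{T_0}\bigl(G'-1-\ln G'\bigr)\,dT,\qquad G'(T_0)=1 .
$$
For $B_0$ we have $G'=2T/(1+T)$ and $T_0=1$. For $U_2$ we have $G'=4T/(1+2T)$ and $T_0=1/2$. For $B_2$,
$$
G'=\frac{T(5+6T)}{(1+T)(1+2T)},\quad T_0=\frac1{2\varphi},\quad
I=2T_0-\tfrac12\ln(1+2T_0)-\tfrac56\ln(1+\tfrac65T_0).
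$$
Here $1+2T_0=\varphi$ and $1+\frac65T_0=\varphi^4/5$. These integrals give the values in Theorem 1.1.

**Lemma 2.4.** $\limsup_{q\to\infty}I_q\le I$.

*Proof.* Fix $\lambda$. Grouping sequences by their underlying sets gives
$$
W_\theta(\emptyset,\lambda)=\sum_{\mathcal R\text{ laminar}}(e^\lambda-1)^{|\mathcal R|}.
$$
Insert a gate for every site of $\mathcal R$ that is not already a whole gate. The sum then ranges over formulas that may have mergeable wires. A gate has weight $e^\lambda-1$ if its outgoing wire is mergeable, and $e^\lambda$ otherwise.

Let $g_\kappa(x)$ be the exponential generating function of these formulas with root $\kappa$, omitting the weight of the root. Thus $Z_q=e^\lambda[x^q]g_\wedge$. Put $T(x)=x+e^\lambda\sum_\kappa g_\kappa$. A signed input of a $\kappa$-gate has generating function $v_\kappa=c_\kappa T-g_\kappa$, and $g_\kappa=e^{v_\kappa}-1-v_\kappa$. All these series have non-negative coefficients, and the equations imply $x=T-e^\lambda G(T)$.

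If $g_\wedge$ converges at $x>0$, then so does $v_\wedge$, because $g_\wedge\ge xv_\wedge/2$ coefficientwise. Hence $T$ and all the other series converge, and $x\le\rho(\lambda)$. It follows that $\limsup Z_q^{1/q}\ge1/\rho(\lambda)$.

Two shapes can be joined as $\neg\theta\wedge\neg\theta'$. Over $B_0$, take $\theta\vee\theta'$ and exchange $\wedge$ with $\vee$ throughout. This shows $Z_{q+q'}\ge Z_qZ_{q'}/2$, so $\lim Z_q^{1/q}$ exists by Fekete's lemma. Therefore $\lim\rho_q(\lambda)\le\rho(\lambda)$.

Finally, $Z_q(\lambda)\ge e^{(q-1)\lambda}Z_q(0)$, so $\rho_q(\lambda)=O(e^{-\lambda/2})$ uniformly in $q$. Dominated convergence applies. ∎

## 3. Counting Sharing Terms

### 3.1. From circuits to terms

Take a minimum circuit for a function that is neither a constant nor a literal. Over $B_2$ and $U_2$, push negations forward until all gates have the kinds and signs of Section 2.1, leaving one sign at the output. Over $B_0$, retain the negation gates.

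Contract every mergeable wire that is the only wire leaving its gate. This preserves the cost. By minimality, no two nodes compute the same function, and no gate has two wires from the same node.

Now order the inputs of every gate and search depth-first from the output. As in [Ham10], we obtain a *term*: an ordered tree whose inner nodes are gates and whose leaves are pointers. A pointer refers to an input variable or to a gate whose subtree lies entirely to its left. The term determines the ordered circuit. It has two further properties.

**(T1)** A gate whose wire to its parent is mergeable is the target of a pointer. Otherwise that wire would have been contracted.

**(T2)** If gate $g$ has $k_g$ inputs, the $\prod_g k_g!$ orderings give distinct terms. Indeed, an isomorphism between two of them preserves the function at each node and hence fixes every node.

It therefore suffices to count terms satisfying (T1), with weight $\prod_g1/k_g!$, and to double the result for the output sign.

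### 3.2. The lower bound

**Theorem 3.1 (Counting).** *Fix $\Delta>0$ and $K\ge1$, and let $J=\Delta\sum_{j=1}^K\rho(j\Delta)$. For $s\ge2$, at most*
$$
2^{O(n)}s^{O(1)}\bigl(s/(eJ)\bigr)^s
$$
*functions of $n$ variables have circuits of size at most $s$.*

*Proof.* Fix the number $p$ of leaves and the number $t$ of negation gates, so that $p+t\le s+1$. Put $\lambda_i=(K-i+1)\Delta$. Divide the leaves, from left to right, into $K$ *epochs* of fixed sizes
$$
p_i\le p\Delta\rho(\lambda_i)/J+1 .
$$
The epoch of a gate is that of its rightmost leaf. For a gate $g$ of epoch $i$, let $w(g)=e^{\lambda_i}-1$ if its wire to its parent is mergeable, and $w(g)=e^{\lambda_i}$ otherwise. A *skeleton* is a term with its pointer targets erased.

*Pointers.* Fix a skeleton, and prescribe the number $b_{u,i}$ of pointers from epoch $i$ to node $u$. The number of assignments with these counts is at most
$$
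\prod_i\frac{p_i!}{\prod_u b_{u,i}!}
=\prod_i\frac{p_i!}{\Delta^{p_i}}\ \prod_{u,i}\frac{\Delta^{b_{u,i}}}{b_{u,i}!}.
$$
Sum the right-hand side over the $b_{u,i}$, dropping the constraints on their totals. A gate of epoch $i$ receives pointers only from epochs at least $i$. By (T1), it contributes at most $w(g)$. Hence the skeleton has at most
$$
e^{nK\Delta}\prod_i\frac{p_i!}{\Delta^{p_i}}\prod_g w(g) \tag{3.1}
$$
admissible assignments.

*Skeletons.* Put $\epsilon_0=eJ/s$. Give a leaf of epoch $i$ the weight $\rho(\lambda_i)$. Give a gate the weight $w(g)/k_g!$, multiplied by $\epsilon_0$ if it is a negation. The weight of a skeleton is the product of these weights. We claim that the total weight of the skeletons is $O(1)$.

Generate a skeleton from the root by always filling the rightmost open slot. The number of leaves already generated determines the epoch of the node being placed. Abort if a slot remains after $p$ leaves have been generated.

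In epoch $i$, give an input slot of a $\kappa$-gate the *value* $v_\kappa$, evaluated at $\lambda_i$. Give the root slot, or the input slot of a negation, the value $T(\lambda_i)$.

For each way of filling a slot, multiply the weight of the new node by the values of its new slots. By (2.1), these products sum to the value of the filled slot if negation gates are left out. For a $\kappa$-slot the sum is
$$
c_\kappa\Bigl(\rho+e^{\lambda_i}\sum_{\kappa'}g_{\kappa'}\Bigr)-g_\kappa=v_\kappa ,
$$
where the subtraction accounts for the mergeable choice. Negation gates increase the sum by a factor at most $1+C\epsilon_0$. Dividing each product by $(1+C\epsilon_0)$ times the value of the filled slot therefore gives probabilities summing to at most one.

A slot is filled in an epoch no later than the one in which it was created. Its value at filling is thus at most its value at creation. There are at most $2s+1$ slots, so a skeleton is generated with probability at least its weight divided by
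$$
T(0)(1+C\epsilon_0)^{2s+1}=O(1).
$$
This proves the claim.

Combining the claim with (3.1), the weighted number of terms is at most
$$
O(1)\,e^{nK\Delta}\epsilon_0^{-t}\prod_i\frac{p_i!}{(\Delta\rho(\lambda_i))^{p_i}}
\le 2^{O(n)}s^{O(1)}\bigl(s/(eJ)\bigr)^{p+t},
$$
by Stirling's formula. Since $eJ\le eI<1$, summing over $p$ and $t$ proves the theorem. ∎

**Corollary 3.2.** *For every $\delta>0$, almost all functions require more than $N/(n-\log n+\gamma+\delta)$ gates.*

*Proof.* Choose $\Delta$ and $K$ so that $-\log(eJ)<\gamma+\delta/2$. At the stated size, the logarithm of the bound in Theorem 3.1 is $N-\Omega(N/n)$. ∎

## 4. Storing a Table in a Family of Formulas

From now on $n$ is sufficiently large, and
$$
P=2^{\lceil n^{0.85}\rceil}.
$$
Let $\mathcal V$ be a set of at most $N$ *auxiliary variables*. Our formulas will be functions of these variables. We first supply them with cheaply computed values, in the manner of Siegel [Sie04].

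**Lemma 4.1.** *There is a linear map $\mathcal E:\mathbb F_2^{P^3}\to\mathbb F_2^{\mathcal V}$ such that each output coordinate is a sum of at most $2n$ input coordinates, and any $P^2$ output coordinates are linearly independent.*

*Proof.* Choose every row as a sum of $2n$ independent random unit vectors. If $j\le P^2$ given rows sum to zero, their $2nj$ summands can be paired into equal pairs. This has probability at most $(2nj/P^3)^{nj}\le4^{-nj}$. The union bound $\sum_{j\ge1}(N4^{-n})^j$ is less than one. ∎

Let $\mu$ be a distribution on a finite set of *packets*. Each packet $\omega$ has a *support* of at most $n^2$ auxiliary variables and computes a Boolean function $F_\omega$ of them. A symmetric relation, called *clashing*, is given on packets. It includes all pairs with intersecting supports.

**Theorem 4.2 (Storage).** *Let $n\le H\le n^3$, and suppose that:*

**(a)** *$\Pr_\mu[F_\omega=F]\le2^{-H}$ for every function $F$;*

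**(b)** *any two distinct functions $F_\omega,F_{\omega'}$ differ on at least a fraction $\delta=4^{-n^{0.8}}$ of all assignments;*

**(c)** *two independent packets clash with probability at most $2^{-n/2}$.*

*Put $r=\lceil P/(H-1)\rceil$. For every table $f(\beta,\pi)\in\{0,1\}$, indexed by $\beta=(\beta_1,\beta_2)\in[P^2]^2$ and $\pi\in[P]$, there are pairwise non-clashing packets $\omega_{\beta,j}$, $j\le r$, such that*
$$
f(\beta,\pi)=u(\beta_1,\pi)\oplus u'(\beta_2,\pi)\oplus
\bigoplus_{j=1}^r\chi_j(\pi)\,F_{\omega_{\beta,j}}\bigl(\mathcal E\xi(\pi)\bigr) \tag{4.1}
$$
*for suitable Boolean functions $u,u',\chi_j$ and vectors $\xi(\pi)\in\mathbb F_2^{P^3}$.*

Note that $r(H-2)\le P\le rH$. Thus each packet stores between $H-2$ and $H$ table entries.

*Proof.* Call an $r$-tuple of pairwise non-clashing packets a *block*. Let $\nu$ be $\mu^r$ conditioned on being a block. By (c), $\nu\le2\mu^r$. Choose all $\chi_j(\pi)$ and $\xi(\pi)$ independently and uniformly. For a block $w=(\omega_j)$, define $h(w)\in\{0,1\}^P$ by
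$$
h(w)_\pi=\bigoplus_j\chi_j(\pi)F_{\omega_j}(\mathcal E\xi(\pi)).
$$

*Collisions.* Put $k=\lceil2n/\delta\rceil$ and $i_0=k(2n^2+1)$. Suppose that the functions of two blocks $w,w'$ differ at $i_0$ or more indices.

Supports within a block are disjoint. Hence each set $\operatorname{supp}\omega_j\cup\operatorname{supp}\omega'_j$ meets at most $2n^2$ of the other such sets. We can therefore select $k$ differing indices whose sets are pairwise disjoint.

These sets contain at most $P^2$ variables in all. For each $\pi$, those variables receive independent uniform values. By (b), all $k$ pairs of functions agree at $\pi$ with probability at most $(1-\delta)^k\le e^{-2n}$. If any pair disagrees, the random coefficients $\chi_j(\pi)$ make $h(w)_\pi\oplus h(w')_\pi$ uniform. Different $\pi$ are independent, so
$$
\Pr[h(w)=h(w')]\le2^{-P}(1+e^{-2n})^P\le2^{-P}(1+2^{-2n}).
$$

By (a), two independent blocks drawn from $\nu$ differ at fewer than $i_0$ indices with probability at most
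$$
4r^{i_0}2^{-H(r-i_0)}\le2^{-P-2n}.
$$
Here we used $Hr\ge P+r$, $i_0=2^{O(n^{0.8})}$ and $r\ge P/n^3$.

We can consequently fix $\chi$ and $\xi$ so that $h(w)$, for $w\sim\nu$, has collision probability at most $2^{-P}(1+2^{1-2n})$. By Cauchy–Schwarz, its law is within total variation distance $2^{-n}$ of uniform.

*Matching the table.* Couple $w\sim\nu$ with a uniform $y\in\{0,1\}^P$ so that $h(w)=y$ except with probability $2^{-n}$. Choose $u,u'$ uniformly, and put
$$
y_\beta=f(\beta,\cdot)\oplus u(\beta_1,\cdot)\oplus u'(\beta_2,\cdot).
$$
The vectors $y_\beta$ are uniform and pairwise independent. For each $\beta$, draw $w_\beta$ independently from the conditional law of $w$ given $y=y_\beta$. The blocks $w_\beta$ are then pairwise independent, each with law $\nu$.

The probability that some $h(w_\beta)\ne y_\beta$, or that two packets from different blocks clash, is at most
$$
P^42^{-n}+4P^8r^22^{-n/2}<1 .
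$$
Any remaining outcome satisfies the theorem. ∎

## 5. Constructing Sharing Terms

Fix $q\ge2$, $0<\varepsilon\le1$ and a function $f$ of $n$ variables. Constants in $O(\cdot)$ depend only on $q$. The $o(1)$ terms may also depend on $\varepsilon$, but not on $f$.

We divide the truth table into $N/P^5$ subcubes. Each is stored by one application of Theorem 4.2, called a *round*.

### 5.1. Contexts

Put
$$
\Lambda=\lceil(\log n)^{1/4}\rceil,\qquad \Delta=\Lambda^{-2},\qquad K=\Lambda^3,\qquad \eta=n^{-1/2}.
$$
The rounds are grouped into *stages* $0,\dots,K$. During stage $i$, a parameter $\lambda$ decreases from $\lambda_i$ to $\lambda_{i+1}$, where
$$
\lambda_0=\Lambda+n^3,\qquad \lambda_i=\Lambda-(i-1)\Delta\quad(1\le i\le K+1).
$$
We write $\lambda^+$ for the final value in the current stage.

Choose the number $M$ of auxiliary variables so that
$$
D:=\frac{Mn^3\zeta'(\Lambda)}{q\rho_q(\Lambda)}=(1+\varepsilon+o(1))\frac{N}{nI_q}. \tag{5.1}
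$$
Lemma 2.3 gives $\rho_q(\Lambda)=\Theta(e^{-(q-1)\Lambda/q})$. Hence $N/n^5\le M=O(N/n^4)$.

The *context* consists of the objects built so far. An *object* is an auxiliary variable or a *piece*. A piece is a shape with a pointer at each leaf, referring to a site of an older object. A variable has one site, namely itself, with $W=e^\lambda$ and $\alpha=1$.

Every site computes a function of $\mathcal V$. Its *support* is the set of variables reached by following pointers. The support of an object is that of its largest site. The *record* $\mathcal R_o$ of an object $o$ is the set of its sites referred to so far. We abbreviate $W_o(\mathcal R_o,\lambda)$ to $W_o(\lambda)$, and similarly for $\alpha_o$.

Variables are always *active*. A piece is *frozen* until the end of the stage that creates it, and active afterwards. Only active objects receive pointers. We track two quantities:
$$
A=\sum_{o\text{ active}}\alpha_o(\lambda),\qquad
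\Phi=\sum_{o\text{ active}}\ln W_o(\lambda)+\sum_{o\text{ frozen}}\ln W_o(\lambda^+).
$$

The construction maintains the following invariants.

**(S1)** Every record is laminar. The sites referred to by one piece have disjoint supports. Distinct sites have distinct supports.

**(S2)** Every object receives at most $n^8$ pointers, and there are at most $N$ pointers in all.

By Lemma 2.3, there are at most $A$ active objects, and $M\le A=O(N)$. Pointer chains have length at most $K+1$. Thus an object has support of size at most $q^{K+1}=n^{o(1)}$, and a variable lies in the support of at most $n^{8(K+2)}$ objects.

Call two objects *near* if the support of some object meets both their supports. Each object is near to itself, and to only $2^{o(n)}$ objects in all.

### 5.2. Packets

Choose $a=4^h$ with $n^{3/2}\le a<4n^{3/2}$, and put $Q=aq$. A *packet* consists of $a$ new pieces at the leaves of a complete binary tree. The levels of this tree alternate between $\wedge$ and $\vee$, with $\wedge$ at the root and $\vee$ directly above the pieces.

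A packet has $Q$ pointers and costs $Q-1$ gates. Regarded as a formula in its pointers, it is flat. Two packets *clash* if an object referred to by one is near an object referred to by the other.

We draw a packet by making the following choices independently.

> **Shape rule.** Each piece has shape $\theta$ with probability
> $$\frac{W_\theta(\emptyset,\lambda^+)}{q!\,Z_q(\lambda^+)}.$$
> **Pointer rule.** Each pointer refers to the site $\sigma$ of the active object $o$ with probability
> $$\frac{W_o(\mathcal R_o\cup\{\sigma\},\lambda)}{A\,W_o(\mathcal R_o,\lambda)}.$$

The pointer probabilities sum to one by Lemma 2.3(1). A pointer refers to any particular object with probability $O(1/M)$.

For a packet, define
$$
\begin{aligned}
X&=\sum_{\text{pieces}}\ln W_\theta(\emptyset,\lambda^+)
+\sum_{\text{pointers}}\ln\frac{W_o(\mathcal R_o\cup\{\sigma\},\lambda)}{W_o(\mathcal R_o,\lambda)},\\
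Y&=\sum_{\text{pointers}}\bigl(\alpha_o(\mathcal R_o\cup\{\sigma\},\lambda)-\alpha_o(\mathcal R_o,\lambda)\bigr),\\
U&=\sum_{\text{pieces}}\alpha_\theta(\emptyset,\lambda^+).
\end{aligned}
$$
When the pointers refer to distinct objects, $X$ and $Y$ are the changes in $\Phi$ and $A$ at fixed $\lambda$. The quantity $U$ is the amount that the new pieces will add to $A$ when they become active.

A packet of positive probability is *good* if:

**(G1)** no two of its pointers refer to near objects;

**(G2)** none refers to an object that already receives $n^8$ pointers;

**(G3)** each of $X,Y,U$ is within $\eta Q$ of its mean.

**Lemma 5.1.** *A packet is good with probability at least $1/2$. The distribution conditioned on being good satisfies the hypotheses of Theorem 4.2, with*
$$
H\ln2=Q\ln A+a\zeta(\lambda^+)-\mathbb EX-\eta Q-(a+1)\ln2. \tag{5.2}
$$
*Moreover, $H=(1+o(1))Qn$.*

*Proof.* Condition (G1) fails with probability $2^{-n+o(n)}$. At most $N/n^8$ objects are excluded by (G2), so it fails with probability $O(QN/(n^8M))=o(1)$. By Lemma 2.3, each of $X,Y,U$ is a sum of $O(Q)$ independent terms, each confined to an interval of bounded length. Chebyshev's inequality shows that (G3) fails with probability $O(1/(\eta^2Q))=o(1)$.

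Lemma 2.3(2) gives $a\zeta(\lambda^+)-\mathbb EX=O(Q)$. Hence $H=Q(\log A+O(1))=(1+o(1))Qn$, which lies between $n$ and $n^3$. The support of a packet has at most $Qn^{o(1)}\le n^2$ variables. The bound on the number of near objects gives hypothesis (c).

For (b), the value of the alternating tree on any assignment is forced by the values of $2^h$ of its pieces. It is therefore forced by at most $2^hn^{o(1)}\le n^{0.8}$ variables. If two packet functions differ on an assignment, fix such a set of variables for each of them. They then differ on every extension, hence on a fraction at least $4^{-n^{0.8}}$.

For (a), suppose that two good packets compute the same function. By (S1) and (G1), the supports of the sites used by either packet partition the essential variables of that function. A site used by one packet cannot meet the supports of two sites used by the other, since the objects of those two sites would be near. The two partitions are therefore equal, and (S1) shows that the packets use the same sites.

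These sites compute non-constant functions on disjoint supports, so their values can be set independently. By Lemma 2.1, both packets give the same flat formula in them. To recover a packet from that formula, it remains to order the inputs of the top gates and to number the leaves of each piece. Thus at most $2^a(q!)^a$ good packets compute one function.

Before conditioning, a packet has probability
$$
(q!)^{-a}\exp\bigl(X-a\zeta(\lambda^+)-Q\ln A\bigr).
$$
Apply (G3), multiply by $2^a(q!)^a$, and allow a factor 2 for conditioning. The result is at most $2^{-H}$. ∎

### 5.3. Rounds and stages

Start with the auxiliary variables alone and $\lambda=\lambda_0$. Repeat the following until the whole table is stored or the last stage closes.

> **Closing rule.** If $\lambda-P^5/A<\lambda^+$, set $\lambda=\lambda^+$, activate the frozen pieces, and begin the next stage.
>
> **Round rule.** Otherwise store the next subcube by Lemma 5.1 and Theorem 4.2. Add the new pieces and update the records. If the round uses $p$ pointers, decrease $\lambda$ by $p/A$, using the value of $A$ before the round.

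A round has $p=P^4rQ\le P^5$ pointers, so the total number never exceeds $N$. Its pointers refer to distinct objects. Hence records remain laminar and (S2) is preserved.

The pieces of a round have disjoint supports. Every new site contains two pointers to objects that were not near, so its support is not contained in that of any older object. Different sites of one piece have different sets of leaves. This proves that (S1) is preserved.

**Lemma 5.2 (Growth).** *Stage 0 uses $O(De^{-\Lambda/2})$ pointers. Throughout a stage $i\ge1$,*
$$
A=(1+o(1))D\rho_q(\lambda_i).
$$
*If that stage is completed, it uses $(1+o(1))D\rho_q(\lambda_i)\Delta$ pointers. These estimates are uniform in $i$.*

*Proof.* Lemma 2.3(1) gives, for each active object,
$$
\sum_\sigma\frac{W_o(\mathcal R_o\cup\{\sigma\})}{W_o(\mathcal R_o)}
\bigl(\alpha_o(\mathcal R_o\cup\{\sigma\})-\alpha_o(\mathcal R_o)\bigr)
=\frac{W_o''}{W_o}-\alpha_o^2=\alpha_o',
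$$
where primes denote derivatives in $\lambda$. Thus $\mathbb EY=QA'/A$, with $A'=\sum_{o\text{ active}}\alpha_o'$. Also $\mathbb EU=a\zeta'(\lambda^+)$.

By (G3), updating the records in a round changes $A$ by $pA'/A+O(\eta p)$. It changes $A'$ by $O(p)$. By Taylor's formula and Lemma 2.3(3), decreasing $\lambda$ then changes $A$ by $-pA'/A+O(p^2/A)$. The main terms cancel, leaving a change of $O(\eta p)$. The adjustment of $\lambda$ in the closing rule changes $A$ by $O(P^5)$, which is negligible in all the estimates below.

Let $A_i$ be the value of $A$ at the start of stage $i$. In stage 0 only variables are active, so $A=M$ exactly. This stage uses $Mn^3-O(P^5)=O(De^{-\Lambda/2})$ pointers. Activating its pieces gives
$$
A_1=(1+o(1))Mn^3\zeta'(\Lambda)/q=(1+o(1))D\rho_q(\Lambda).
$$

In a later stage, the sum of $p/A$ over its rounds is at most $\Delta$. Thus $A=A_i(1+O(\eta\Delta))$ throughout the stage. A completed stage uses $A_i\Delta(1+O(\eta))$ pointers. By (G3) for $U$, activation gives
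$$
A_{i+1}=A_i\bigl(1+\Delta\zeta'(\lambda_{i+1})/q+O(\eta\Delta)\bigr).
$$
Since $\zeta''$ is bounded and $\eta\le\Delta$, the quantity $\ln A_i+\zeta(\lambda_i)/q$ changes by $O(\Delta^2)$ per stage. Its total change is $O(K\Delta^2)=o(1)$, as required. ∎

### 5.4. The upper bound

**Lemma 5.3.** *The construction stores the whole table. The number $s$ of pointers it uses satisfies*
$$
s\le\frac{N}{n-\log n-\log(eI_q)-1/q-O(\varepsilon)-o(1)}.
$$

*Proof.* By Lemma 5.1, each pointer stores $(1+o(1))n$ table entries. So the construction never uses more than $(1+o(1))N/n$ pointers. Completing all stages would use
$$
(1+o(1))DI_q=(1+\varepsilon+o(1))N/n
$$
pointers, by Lemma 5.2 and convergence of the Riemann sums. The table is therefore stored first, and $s=(1+o(1))N/n$.

Let $\lambda_*$ be the final parameter. Lemma 5.2 also gives $s=D\int_{\lambda_*}^\infty\rho_q+o(D)$, whence
$$
\int_0^{\lambda_*}\rho_q=\frac{\varepsilon}{1+\varepsilon}I_q+o(1).
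$$
Thus $\lambda_*=O(\varepsilon)+o(1)$. Since $\ln W_o(\lambda)=O(\lambda)$, the final value of $\Phi$ is $O(\varepsilon s)+o(s)$.

In a round, adding the packets changes $\Phi$ by the sum of their values $X$. Decreasing $\lambda$ then lowers $\Phi$ by $p+O(p^2/A)$. Closing a stage changes it by $O(P^5)$. The initial value of $\Phi$ is non-negative, so telescoping gives
$$
\sum_{\text{packets}}X\le s\bigl(1+O(\varepsilon)+o(1)\bigr). \tag{5.3}
$$

Each packet stores at least $H-2$ entries. By (5.2) and (G3),
$$
N\ln2\ge\sum_{\text{packets}}
Q\Bigl(\ln A+\frac{\zeta(\lambda^+)}q-\frac{\ln2}q-o(1)\Bigr)
-\sum_{\text{packets}}X .
$$
After stage 0, Lemma 5.2 gives $\ln A+\zeta(\lambda^+)/q=\ln D+o(1)$. In stage 0 this expression is at least $\ln D-O(\log n)$. The resulting loss is $O(De^{-\Lambda/2}\log n)=o(s)$. Using (5.3), we obtain
$$
N\ln2\ge s\Bigl(\ln D-1-\frac{\ln2}q-O(\varepsilon)-o(1)\Bigr).
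$$
Substituting (5.1) proves the lemma. ∎

**Theorem 5.4 (Synthesis).** *Every function of $n$ variables has a circuit of size at most $N/(n-\log n+\gamma-o(1))$.*

*Proof.* Write the input as $(k,\beta_1,\beta_2,\pi)$, where $k$ identifies the round. The choices made in Theorem 4.2 define functions
$$
\xi(k,\pi),\qquad\chi_j(k,\pi),\qquad u(k,\beta_1,\pi),\qquad u'(k,\beta_2,\pi).
$$
Set unused $\chi_j$ to zero. We assemble the circuit in four steps.

1. Compute these functions. A function of $m$ bits has a circuit of size $O(2^m)$. The coordinates of $\xi$ and the $\chi_j$ are $O(P^3)$ functions of $n-4\log P$ bits. The functions $u,u'$ have $n-2\log P$ arguments. The total cost is $O(N/P)$.

2. Compute the auxiliary variables as $\mathcal E\xi(k,\pi)$. This costs $O(nM)=O(N/n^3)$.

3. Build every packet, bracketing each piece according to its final record. Records are laminar, so all pointer targets exist. Pointers refer to older objects, so the circuit is acyclic. The cost is at most $s$.

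4. Form the sums in (4.1), select the one addressed by $(k,\beta)$, and add $u\oplus u'$. This costs $O(1)$ gates per packet and $O(N/P)$ gates for selection.

The circuit computes $f$. Since $s/Q=O(N/n^{5/2})$, its size is at most $s+o(N/n^2)$. Apply Lemma 5.3, then let $\varepsilon\to0$, and finally let $q\to\infty$ using Lemma 2.4. ∎

Corollary 3.2 and Theorem 5.4 prove Theorem 1.1.

## 6. Connections to Other Work

From [Ham10] we take the unique depth-first term, its right-to-left pointers, and the use of shapes to specify referable positions. That paper develops these ideas for inductive datatypes and does not consider circuit size. We do not need its categorical semantics.

Related encodings have been used for counting. Frandsen and Miltersen [FM05] describe circuits by stack programs. Compacted binary trees are enumerated through post-order pointers in [GGKW20, EFW21]. Section 3 adds the treatment of associativity, whose effect depends on whether a gate is shared.

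Several tools in the upper bound are standard:

- The collision argument in Theorem 4.2 is that of the leftover hash lemma [ILL89].
- Lemma 4.1 is a version of Siegel's sparse construction of limited independence [Sie04].
- Choosing a step in proportion to the weight of its continuations is Doob's $h$-transform.
- Using earlier output as a dictionary is the principle of Ziv and Lempel [ZL78].

The division of a truth table into blocks selected by the remaining variables is already present in the classical synthesis methods [Sha49, Lup58].

A lower bound $E(n)\ge2\log n-O(1)$ was announced in the report [Yam11]. That claim is incompatible with Lozhkin's upper bound, and Theorem 5.4 contradicts it as well.

## 7. Conclusion

We have determined the Shannon function of three standard bases with relative error $o(1/n)$. A gate in an optimal circuit for a hardest function carries $n-\log n+\gamma+o(1)$ bits on average. To this accuracy, counting sharing terms modulo reordering, rebracketing and moving negations loses nothing.

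We have not estimated the remaining error term, and the synthesis argument is probabilistic. Extending the result to arbitrary weighted bases remains open. It would require a description of the referable positions for the identities of each basis.

## References

[EFW21] A. Elvey Price, W. Fang and M. Wallner. Compacted binary trees admit a stretched exponential. *J. Combin. Theory Ser. A* 177, 2021.

[FM05] G. S. Frandsen and P. B. Miltersen. Reviewing bounds on the circuit size of the hardest functions. *Inform. Process. Lett.* 95, 2005.

[GGKW20] A. Genitrini, B. Gittenberger, M. Kauers and M. Wallner. Asymptotic enumeration of compacted binary trees of bounded right height. *J. Combin. Theory Ser. A* 172, 2020.

[Ham10] M. Hamana. Initial algebra semantics for cyclic sharing tree structures. *Log. Methods Comput. Sci.* 6(3:15), 2010.

[ILL89] R. Impagliazzo, L. A. Levin and M. Luby. Pseudo-random generation from one-way functions. In *Proc. STOC*, 1989.

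[Kuz58] A. V. Kuznetsov. On repetition-free contact circuits and repetition-free superpositions of functions of the algebra of logic. *Trudy Mat. Inst. Steklov* 51, 1958. In Russian.

[Loz96] S. A. Lozhkin. Bounds of high accuracy for the complexity of control systems from some classes. *Mat. Voprosy Kibernetiki* 6, 1996. In Russian.

[Loz22] S. A. Lozhkin. Refined bounds on Shannon's function for complexity of circuits of functional elements. *Moscow Univ. Math. Bull.* 77, 2022.

[Lup58] O. B. Lupanov. A method of circuit synthesis. *Izv. VUZ Radiofizika* 1, 1958. In Russian.

[Lup63] O. B. Lupanov. On the synthesis of some classes of control systems. *Problemy Kibernetiki* 10, 1963. In Russian.

[Mul56] D. E. Muller. Complexity in electronic switching circuits. *IRE Trans. Electronic Computers* 5, 1956.

[Sha49] C. E. Shannon. The synthesis of two-terminal switching circuits. *Bell System Tech. J.* 28, 1949.

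[Sie04] A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM J. Comput.* 33, 2004.

[Yam11] M. Yamamoto. A tighter lower bound on the circuit size of the hardest Boolean functions. *Electronic Colloquium on Computational Complexity*, 2011.

[ZL78] J. Ziv and A. Lempel. Compression of individual sequences via variable-rate coding. *IEEE Trans. Inform. Theory* 24, 1978.
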